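\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bpf}{\noindent{\sc Proof: }}
\newcommand{\epf}{\hfill$\blacksquare$\par\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Branching processes with singular interaction and their Ray Knight representation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Feller's branching diffusion with an interaction $f$ which is only a distribution. We take $f(z)=2zV'(z)$, where $V$ is any Borel function such that $e^{|V|}$ is locally integrable on $(0,\infty)$. We prove that the population sizes are the local times of a continuous exploration process $H$ if and only if the population dies out almost surely. The law of $H$ is determined by $V$ and depends continuously on it. The process $H$ solves, in a generalized sense, the equation of reflected Brownian motion with a local time drift. When the interaction is a white noise, this drift changes the quadratic variation of $H$, which we compute.
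\end{abstract}

{\footnotesize\noindent{\sc Keywords}: Ray Knight theorem, distributional drift, coalescing flow, local time.\\
\emph{AMS subject classification}: 60J80, 60J55, 60F17, 60H10.}

\section*{Introduction}

Think of a large branching population whose members are ranked from left to right, each one being helped or harmed by those on its left. Let $f(z)$ be the total effect of these interactions on a population of mass $z$. The mass at time $t$ of the progeny of the ancestors $[0,x]$ is described by the equation of Dawson and Li \cite{DL},
\begin{equation}\label{eqZ}
Z^x_t=x+\int_0^t f(Z^x_r)dr+2\int_0^t\int_0^{Z^x_r}W(dr,du),
\end{equation}
where $W$ is a space-time white noise. Ba and Pardoux \cite{BP} obtained the following Ray Knight theorem. Assume that $f\in C^1(\R_+)$, $f(0)=0$, $f'$ is bounded above, and $Z^x$ dies out a.s. Then the equation
\begin{equation}\label{eqH}
H_s=B_s+\frac12\int_0^s f'(L_r(H_r))dr+\frac12L_s(0),
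\end{equation}
in which $B$ is a Brownian motion and $L$ is the local time of $H$, has a unique weak solution. Moreover, with $S_x=\inf\{s:L_s(0)>x\}$, the fields $\{L_{S_x}(t)\}$ and $\{Z^x_t\}$ have the same law.

The logistic case is due to Le, Pardoux and Wakolbinger \cite{LPW}, see also \cite{PW}. Branching mechanisms with jumps were later treated by Berestycki, Fittipaldi and Fontbona \cite{BFF} and by Li, Pardoux and Wakolbinger \cite{LiPW}, still with $f\in C^1$. Equations like \eqref{eqH} go back to Norris, Rogers and Williams \cite{NRW}, and Raimond and Schapira \cite{RS} allow $f'$ to be bounded and measurable. A function $f$ which is constant on $(0,\infty)$ corresponds to perturbed Brownian motion, see \cite{LY,AHS}.

The population model needs none of this regularity. If $V$ is a primitive of $f(z)/2z$, the generator of $Z^x$ is
\[
\mathcal Ag(z)=2zg''(z)+f(z)g'(z)=2ze^{-V(z)}\big(e^Vg'\big)'(z).
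\]
As in Brox \cite{Br} and Flandoli, Russo and Wolf \cite{FRW}, we take the potential $V$ as the datum. The operator $\mathcal A$ has a scale function and a speed measure exactly under the following hypothesis.

\medskip\noindent
\textbf{Hypothesis P:} $V:(0,\infty)\to\R$ is Borel, and $e^V,e^{-V}\in L^1_{loc}(0,\infty)$.
\medskip

\noindent
This covers every locally integrable function $f$, every signed Radon measure, and the derivative of every locally bounded function. Put
\[
p(z)=\int_0^ze^{-V(y)}dy,\qquad m(dz)=\frac{e^{V(z)}}{2z}dz,\qquad \kappa(V)=\int_0^1p\,dm .
\]
By Feller's test \cite[Section 5.5]{KS}, the diffusion with generator $\mathcal A$ reaches $0$ in finite time a.s. if and only if the following holds.

\medskip\noindent
\textbf{Hypothesis E:} $p(1)<\infty$, $p(\infty)=\infty$ and $\kappa(V)<\infty$.
\medskip

Our main result, Theorem \ref{RK}, says that under \textbf{P} a Ray Knight representation exists if and only if \textbf{E} holds. The exploration process $H$ is then unique in law, and it is the limit of the solutions of \eqref{eqH} whenever smooth potentials converge to $V$. Theorem \ref{thEq} gives the equation which it satisfies. Theorem \ref{thQV} shows that new processes appear. If $V=\gamma w$, where $w$ is a Brownian path, the quadratic variation of $H$ on $[0,S_x]$ is
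\[
\int_0^{S_x}\frac{ds}{1+\gamma^2L_s(H_s)}
\]
instead of $S_x$. So $H$ cannot in general be obtained from Girsanov's theorem, as it is in \cite{BP}.

We recover $H$ from the populations issued from all points of space-time. This idea is due to T\'oth and Werner \cite{TW}. Kosygina, Mar\^ech\'e, Mountford and Peterson \cite{KMMP} recently made it a general method for limit theorems, and showed that such joint Ray Knight theorems characterize the limit. They assume that the limiting curves are powers of Bessel processes and that merging times converge. Flows driven by a white noise are studied in \cite{AHS,Yu}, for continuous drifts. Our main task is to control coalescence with no regularity at all.

In section 1 we define the model and its exploration process. Section 2 contains the convergence of the regularized models. The three theorems above are proved in section 3.

\section{Continuous model with a singular interaction}

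In sections 1 and 2, all potentials satisfy \textbf{P} and \textbf{E}.

\subsection{The model}

Let $q=(t,u)\in\R_+^2$. A \emph{line} issued from $q$ is a continuous adapted $\R_+$--valued process $(Z_r,r\ge t)$ such that, for some continuous local martingale $M$,
\begin{equation}\label{line}
p(Z_r)=p(u)+\int_t^re^{-V(Z_v)}dM_v,\qquad d\langle M\rangle_r=4Z_rdr,
\end{equation}
with the convention $e^{-V(0)}=0$. It is the size of a population which has mass $u$ at time $t$. Since $p(Z)$ is a nonnegative local martingale, $0$ is absorbing. On $(0,\infty)$, $p(Z)$ solves an SDE without drift which satisfies the Engelbert--Schmidt conditions. Hence $Z$ exists, is unique in law, and is the diffusion with generator $\mathcal A$, see \cite[Section 5.5]{KS}. We shall use the classical formulas
\begin{equation}\label{green}
\P(\sup Z\ge b)\le\frac{p(u)}{p(b)},\qquad
\E\int_t^\infty g(Z_r)dr=\int_0^\infty p(u\wedge z)g(z)m(dz),
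\end{equation}
where $g\ge0$ is Borel and $g(0)=0$.

\subsection{Coupling over initial times and sizes}

Lines $Z^{q_1},\dots,Z^{q_k}$ in a common filtration form a \emph{system} if, for all $i,j$,
\[
d\langle M^i,M^j\rangle_r=4(Z^{q_i}_r\wedge Z^{q_j}_r)dr,
\]
and a.s. the path $Z^{q_i}-Z^{q_j}$ does not take both signs. We write $Z^x=Z^{(0,x)}$. When $f$ is a function, It\^o's formula shows that solutions of \eqref{eqZ} which are ordered in $x$ and absorbed at $0$ form a system.

A continuous local martingale cannot leave $0$ without taking both signs. Hence two lines of a system coalesce when they meet. If $X\le Y$ are two such lines, $D=p(Y)-p(X)$ is a nonnegative local martingale, and
\begin{equation}\label{crochet}
d\langle D\rangle=4\Big[X\big(e^{-V(Y)}-e^{-V(X)}\big)^2+(Y-X)e^{-2V(Y)}\Big]dr .
\end{equation}
By the maximal inequality for $D$,
\begin{equation}\label{cont}
\sup_{r\ge t}\big|Z^{(t,u')}_r-Z^{(t,u)}_r\big|\to0\quad\text{in probability as }u'\downarrow u.
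\end{equation}

Existence of systems will follow from Proposition \ref{convZ}. For uniqueness we use a contraction argument, in the spirit of the expansions of Veretennikov and Krylov \cite{VK} and of Tsirelson's use of imperfectly correlated noises \cite{Ts}.

\begin{proposition}\label{uniq}
The law of a system is determined by $V$ and $q_1,\dots,q_k$.
\end{proposition}
\bpf
We begin with a localized problem. Let $I_1<\dots<I_k$ be bounded open intervals with disjoint closures contained in $(0,\infty)$, and let $u_i\in I_i$. Consider continuous $\bar I_i$--valued processes $Y^i$, started at $u_i$, such that $dp(Y^i)=e^{-V(Y^i)}dN^i$, where the continuous martingales $N^i$ satisfy
\[
d\langle N^i,N^j\rangle=4\alpha^i\alpha^j(Y^i\wedge Y^j)dr,\qquad \alpha^i=\ind_{\{Y^i\in I_i\}}.
\]
The lines of a system, each stopped on leaving its own interval, are an example. We show by induction on $k$ that the law of $(Y^1,\dots,Y^k)$ is unique. For $k=1$ this is the Engelbert--Schmidt theorem.

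Suppose that the laws of $Y'=(Y^1,\dots,Y^{k-1})$ and of $Y^k$ are unique. An absolutely continuous change of law preserves brackets. So each of these two laws is extremal among those under which the corresponding $p(Y^i)$ are martingales, and it has the predictable representation property \cite{JY}. Thus square integrable functionals $F$ of $Y'$ and $G$ of $Y^k$ can be written
\[
F=\E F+\sum_{i<k}\int_0^\infty h^i_rdN^i_r,\qquad G=\E G+\int_0^\infty g_rdN^k_r,
\]
where $h$ and $g$ are predictable functionals of $Y'$ and $Y^k$ respectively. Put $F_r=2\sum_{i<k}h^i_r\alpha^i_rY^i_r$ and $G_r=2g_r\alpha^k_r$. For every solution,
\begin{equation}\label{FG}
\E(FG)=\E F\,\E G+\int_0^\infty\E(F_rG_r)dr .
\end{equation}
Let $a=\sup I_{k-1}$ and $b=\inf I_k$, so that $a<b$. Using the Cauchy--Schwarz inequality in the first line, we have
\begin{align*}
\operatorname{Var}F&=\E\int_0^\infty\!\!\int_0^a\Big(2\sum_{i<k}h^i_r\alpha^i_r\ind_{\{z\le Y^i_r\}}\Big)^2dz\,dr\ge\frac1a\int_0^\infty\E F_r^2dr,\\
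\operatorname{Var}G&=\E\int_0^\infty G_r^2Y^k_rdr\ge b\int_0^\infty\E G_r^2dr .
\end{align*}
Given two solutions, let $\delta\le2$ be the supremum of $|\E_1(FG)-\E_2(FG)|$ over $\|F\|_2,\|G\|_2\le1$. Since $F_r$ and $G_r$ are again functionals of $Y'$ and $Y^k$, \eqref{FG} gives $\delta\le\sqrt{a/b}\,\delta$. Hence $\delta=0$.

Now take a system whose lines start at the same time. Identify equal lines and discard those at $0$. Let $d$ be the smallest gap among $0$ and the current positions, and surround each position by the interval of radius $d/3$. The law is determined up to the first exit from one of these intervals. Restart at that time with regular conditional distributions, as in \cite[Chapter 6]{SV}, and iterate. If the exit times have a finite limit, then $d\to0$ by continuity, so the number of distinct positive lines decreases at that limit. After at most $k$ such stages the whole law is determined. For general $q_i$, apply this between consecutive starting times.
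\epf

In particular, systems have the strong Markov property.

\subsection{The associated exploration process}

Let $H:[0,S)\to\R_+$ be a continuous process with $H_0=0$. Assume that it has a local time $L$ which is jointly continuous on $[0,S)\times\R_+$, so that
\[
\int_0^sg(H_r)dr=\int_0^\infty g(t)L_s(t)dt
\]
for all Borel $g\ge0$. For $q=(t,u)$, put
\[
\tau(q)=\inf\{s:L_s(t)>u\},\quad S_x=\tau(0,x),\quad R^{q,x}_r=L_{\tau(q)\wedge S_x}(r)\quad(r\ge t).
\]
We call $H$ an \emph{exploration process} for $V$ if all $S_x$ are finite, $S=\sup_xS_x$, and for all $x,q_1,\dots,q_k$,
\begin{equation}\label{def}
\big(R^{q_i,x}\big)_{i\le k}\stackrel{(d)}{=}\big(Z^{q_i}\wedge Z^x\big)_{i\le k},
\end{equation}
where the lines on the right form a system. For $q_i=(0,x_i)$ with $x_i\le x$, this is the identity $(L_{S_{x_i}})_i\stackrel{(d)}{=}(Z^{x_i})_i$ of \cite{BP}.

\begin{lemma}\label{determ}
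The identities \eqref{def} with rational $x$ and $q_i$ determine the law of $H$.
\end{lemma}
\bpf
We have $s\le\tau(t,u)$ if and only if $L_s(t)\le u$. Hence, for $t'<t$ and with $\sup\emptyset=0$,
\begin{equation}\label{back}
L_{\tau(t,u)\wedge S_x}(t')=\sup\big\{u'\in\Q_+:\ u'<L_{S_x}(t'),\ R^{(t',u'),x}_t\le u\big\}.
\end{equation}
Since $L_{S_x}=R^{(0,x),x}$, the family $(R^{q,x})_{q\in\Q_+^2}$ determines each function $L_{\tau(q)\wedge S_x}$, and therefore its integral $\tau(q)\wedge S_x$. For $s\le S_x$ and rational $t$, we have $L_s(t)=\sup\{u\in\Q_+:\tau(t,u)\wedge S_x<s\}$. Finally, $\int_0^sH_rdr=\int_0^\infty tL_s(t)dt$.
\epf

\subsection{Regularized model}

We call $V$ \emph{regular} if $f=2zV'$ belongs to $C^1(\R_+)$, has compact support, and $f(0)=0$. The theorem of \cite{BP} then applies. The solution $H$ of \eqref{eqH} is defined on $\R_+$, and on bounded time intervals its law is equivalent to that of reflected Brownian motion. In particular, for fixed $t$, a.s. the measure $dL_s(t)$ has support $\{s:H_s=t\}$. So if $H_s\ne t$, then $\tau(t,L_s(t))$ is the first visit to $t$ after $s$. Put
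\[
Z^q_r=L_{\tau(q)}(r)\quad(r\ge t),\qquad \hat Z^q_r=L_{\tau(q)}(t-r)\quad(0\le r\le t).
\]
For fixed $t$, we obtain that a.s., for all $s$,
\begin{equation}\label{flow}
\begin{aligned}
H_s<t&\ \Longrightarrow\ L_s(r)=Z_r^{(t,L_s(t))}\ \text{ for }r\ge t,\\
H_s>t&\ \Longrightarrow\ L_s(r)=\hat Z_{t-r}^{(t,L_s(t))}\ \text{ for }r\le t.
\end{aligned}
\end{equation}
Let $\mathcal E_t=\sigma(L_{\tau(t',u)}(r):t',r\le t,\ u\ge0)$. The next lemma is a variant of results in \cite{NRW,RS}.

\begin{lemma}\label{reg}
Let $V$ be regular. Then all $\tau(q)$ are finite, and the following hold.
\begin{itemize}
\item[i)] The field $(L_{\tau(t+t',u)}(t+r))_{t',u,r\ge0}$ is independent of $\mathcal E_t$, and its law does not depend on $t$. Any finitely many $Z^q$ form a system.
\item[ii)] For $u>0$, $\hat Z^q$ is a diffusion on $(0,\infty)$ with generator $2zg''+(2-f)g'$.
\end{itemize}
\end{lemma}
\bpf
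Fix $t>0$. Let $H^-$ be obtained from $H$ by deleting the time spent above $t$, and $H^+$ from $H-t$ by deleting the time spent below $t$. When $f=0$, it is classical that $H^+$ is a reflected Brownian motion independent of $H^-$. Since $S_x$ is finite under both laws, the law of $H$ on $[0,S_x]$ has density
\[
G_x(H)=\exp\Big(\frac12\int_0^{S_x}f'(L_r(H_r))dB_r-\frac18\int_0^{S_x}f'(L_r(H_r))^2dr\Big)
\]
with respect to the law for $f=0$. Split the integrals according to whether $H_r\le t$ or not. This gives $G_x(H)=G^-\,G_y(H^+)$, where $G^-$ and $y=L_{S_x}(t)$ are functionals of the part of $H^-$ traced before $S_x$. Conditionally on that part, the corresponding part of $H^+$ therefore has the law of $H$ on $[0,S_y]$.

Now $y$ has the law of $Z^x_t$ and $f$ is bounded, so $y\uparrow\infty$ as $x\uparrow\infty$. Thus $\tau(q)<\infty$, and $H^+$ is a copy of $H$ independent of $H^-$. By \eqref{flow} and \cite{BP}, between consecutive starting times the $Z^q$ evolve, given the past, as solutions of \eqref{eqZ} started from their current values. This proves i).

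By \eqref{back} with $x=\infty$, the path of $\hat Z^q$ on $[0,r]$ is a function of the lines issued from levels in $[t-r,t]$. So i) and \eqref{flow} show that $\hat Z^q$ is a homogeneous Markov process. Moreover,
\[
\{\hat Z^q_r<v\}\subset\{Z^{(t-r,v)}_t>u\}\subset\{\hat Z^q_r\le v\},
\]
so it is the Siegmund dual of $Z$. The dual of a diffusion with generator $ag''+fg'$ has generator $ag''+(a'-f)g'$. An exit boundary becomes an entrance boundary, and a natural boundary remains natural. See \cite[Theorem 5]{CR} and \cite[Theorem 6.1]{Fo}. Here $a(z)=2z$.
\epf

We write $V_n\to V$ if
\[
e^{\pm V_n}\to e^{\pm V}\ \text{ in }L^1_{loc}(0,\infty)\qquad\text{and}\qquad\kappa(V_n)\to\kappa(V).
\]
This convergence is metrizable.

\begin{lemma}\label{approx}
If $V_n\to V$, then for every $b$, $e^{-V_n}\to e^{-V}$ in $L^1(0,b)$ and $p_ndm_n\to p\,dm$ in total variation on $(0,b)$. Every $V$ is a limit of regular potentials.
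\end{lemma}
\bpf
Any limit point of $p_n(1)$ has the form $p(1)+c$ with $c\in[0,\infty]$. Along the corresponding subsequence, $p_n\to p+c$ on $(0,\infty)$. Fatou's lemma gives $\kappa(V)\ge\int_0^1(p+c)dm$, so $c=0$. Both convergences now follow from Scheff\'e's lemma.

For $a<1$, replace $V$ by $-\log(p(a)/a)$ on $(0,a)$ and by $0$ on $(1/a,\infty)$. Then $p$ is unchanged on $[a,1/a]$, and $\int_0^ap\,dm$ becomes $a/2$. These potentials therefore converge to $V$ as $a\to0$. A potential which is constant near $0$ and near $\infty$ is approximated by regular ones through truncation followed by mollification.
\epf

\section{Convergence as $n\to\infty$}

Fix regular potentials $V_n\to V$, and let $H^n$ be the corresponding solutions of \eqref{eqH}. Spaces of continuous functions carry the topology of locally uniform convergence.

\begin{theorem}\label{thConv}
There is an exploration process $H$ for $V$, and for every $x$,
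\[
\big(S^n_x,H^n_{\cdot\wedge S^n_x},L^n_{\cdot\wedge S^n_x}\big)\Rightarrow\big(S_x,H_{\cdot\wedge S_x},L_{\cdot\wedge S_x}\big)
\quad\text{in }\R_+\times C(\R_+)\times C(\R_+^2).
\]
\end{theorem}

We often drop the index $n$. Constants in this section do not depend on $n$.

\subsection{Convergence of the lines}

We start with two martingale inequalities.

\begin{lemma}\label{mart}
i) Let $\xi$ be a continuous local martingale started at $y_0<y$. Let $g\ge0$ be Borel and integrable on $[y_0,y]$, and $A=\int_0^\cdot g(\xi)d\langle\xi\rangle$. Then
\[
\P(\exists r:\xi_r=y,\ A_r\le a)\le\frac{a^2}{8J},\qquad J=\int_{y_0<y_1<\dots<y_4<y}g(y_1)g(y_3)dy_1\cdots dy_4 .
\]
The symmetric statement holds for $y<y_0$.

ii) Let $D\ge0$ be a continuous local martingale with $D_0$ deterministic. Let $A$ be continuous, adapted and nondecreasing, with $A_0=0$ and $D\,dA\le c_0\,d\langle D\rangle$. If $\theta_a$ is the time at which $A$ reaches $a$, then
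\[
\P(\theta_a<\infty,\ D_{\theta_a}>0)\le 2c_0D_0/a .
\]
\end{lemma}
\bpf
i) We may assume that $g=0$ outside $[y_0,y]$. Let $\psi_1,\psi_2$ be the $C^1$ functions which vanish on $(-\infty,y_0]$ and satisfy $\psi_1''=2g$, $\psi_2''=2g\psi_1$. Then $\psi_2(y)=4J$. By the It\^o--Tanaka formula,
\[
\psi_2(\xi)+(a-A)\psi_1(\xi)+\tfrac12(a-A)^2
\]
is a local martingale. It starts at $a^2/2$ and is nonnegative as long as $A\le a$. The maximal inequality gives the result.

ii) For $a'>a$, It\^o's formula shows that $1-\exp(-2c_0D/(a'-A))$, stopped at $\theta_a$, is a nonnegative supermartingale. Its initial value is at most $2c_0D_0/a$. Apply optional stopping and let $a'\downarrow a$.
\epf

\begin{lemma}\label{one}
Fix $b,\eta,\eps,x>0$.
\begin{itemize}
\item[i)] For $u\le b$ and $\delta>0$, $\P(\sup_{r\le\delta}|Z^u_r-u|\ge\eta)\le C\delta^2$.
\item[ii)] The maxima and the extinction times of the $Z^{n,x}$ are tight. Moreover $\sup_n\P(Z^{n,u}_\eps>0)\to0$ as $u\to0$.
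\end{itemize}
\end{lemma}
\bpf
To move by $\eta$, the line must cross one of finitely many intervals $[i\eta/3,(i+1)\eta/3]$ with $i\ge1$. For each interval and each direction, apply Lemma \ref{mart} i) from the first visit to the initial endpoint, with $\xi=p(Z)$ and $g(p(z))=e^{2V(z)}/4z$. Then $A$ is at most the elapsed time, and $g(y)dy$ is the image of $m/2$ under $p$. Hence $J$ is at least the product of the masses of the four quarters of the interval, for $m/2$ and $dp$ alternately. These masses have positive limits as $n\to\infty$. This proves i).

By \eqref{green}, for every $b$,
\[
\P(Z^u_\eps>0)\le\frac{p(u)}{p(b)}+\frac1\eps\int_0^bp(u\wedge z)m(dz).
\]
Together with \eqref{green} and Lemma \ref{approx}, this gives ii).
\epf

\begin{proposition}\label{convZ}
For all $q_1,\dots,q_k$, $(Z^{n,q_i})_{i\le k}$ converges in law to a system for $V$.
\end{proposition}
\bpf
The lines are tight by Lemma \ref{one} and the Markov property. So are their martingale parts, whose brackets are $4\int Z^{n,q_i}dr$. In any joint limit the lines do not cross, and the $M^i$ are local martingales with the required brackets. By Proposition \ref{uniq}, it only remains to check \eqref{line} for each line.

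For $\phi\in C_c(0,\infty)$, let $\varrho^n=p_n(Z^n)-p_n(u)-\int\phi(Z^n)dM^n$. Doob's inequality and \eqref{green} give
\[
\E\Big(\sup_{r\le T}|\varrho^n_r|^2;\ \sup_{r\le T}Z^n_r<b\Big)\le8\int_0^b\big(e^{-V_n}-2\phi+\phi^2e^{V_n}\big)p_ndz .
\]
The right side tends to $8\int_0^b(e^{-V}-\phi)^2e^Vp\,dz$. The stochastic integrals converge jointly with the other processes \cite{KP}. So this bound holds in the limit for $p(Z)-p(u)-\int\phi(Z)dM$.

The inequality $\E\int g(Z_r)dr\le\int gp\,dm$ passes to the limit for nonnegative $g\in C_c(0,\infty)$, and then extends to Borel $g\ge0$ with $g(0)=0$. Hence $\int(e^{-V}-\phi)(Z)dM$ satisfies the same bound. Since $\int_0^be^{-V}p\,dz<\infty$, a suitable choice of $\phi$ makes this bound arbitrarily small.
\epf

\subsection{Tightness of $H^n$ and $L^n$}

We need to know that only boundedly many families survive during a given time. Fix $b$, and choose $b'$ such that $p_n(b')\ge p_n(b)+5$ for all $n$. For $0\le u\le u'\le b$ and $0<\ell\le1$, write
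\[
X=Z^u,\quad Y=Z^{u'},\quad D=p(Y)-p(X),\quad T_\ell=\inf\{r:|p(Y_r)-p(u')|=\ell\}.
\]
The next lemma is the key estimate. Its proof does not use regularity, so it applies also to $V$ itself.

\begin{lemma}\label{coal}
There is a constant $C_\ell$ such that $\P(T_\ell<\infty,\ D_{T_\ell}>0)\le C_\ell D_0$.
\end{lemma}
\bpf
Let
\[
\mathcal G=\big\{z\in(0,b']:\ p(z)-p(z')\le\lambda(z-z')\text{ for all }z'\in[0,z]\big\}.
\]
By the Hardy--Littlewood maximal inequality, $(0,b']\setminus\mathcal G$ has Lebesgue measure at most $2p(b')/\lambda$. The functions $e^{-V_n}$ are uniformly integrable on $(0,b')$. We can therefore fix $\lambda$, independently of $n$, so that $[0,p(b')]\setminus p(\mathcal G)$ has measure at most $\ell/2$. Put
\[
\xi=p(Y),\qquad g=\ind_{p(\mathcal G)},\qquad A=\int_0^\cdot g(\xi)d\langle\xi\rangle,\qquad\Gamma=\int_0^\xi g(y)dy .
\]
Then $|\Gamma_{T_\ell}-\Gamma_0|\ge\ell/2$ if $T_\ell<\infty$. By \eqref{crochet}, as long as $Y>0$,
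\[
d\langle D\rangle\ge\frac{Y-X}{Y}\,d\langle\xi\rangle\ge\frac{D}{\lambda b'}\,dA .
\]
So Lemma \ref{mart} ii) applies with $c_0=\lambda b'$.

Since $g\le1$, we have $J\ge(\int_{y_0}^yg)^4/24$ in Lemma \ref{mart} i). Consequently, after any stopping time, the conditional probability that $\Gamma$ moves by $\rho$ before $A$ has increased by more than $a$ is at most $6a^2/\rho^4$. In particular $\Gamma$ is constant while $A=0$.

Let $\vartheta_j=\theta_{2^{-j}}$ and $\rho_j=\ell/(4j^2)$, so that $\sum_{j\ge1}\rho_j<\ell/2$. If $T_\ell<\vartheta_0$, then
\[
\Gamma_{T_\ell}-\Gamma_0=\sum_{j\ge1}\big(\Gamma_{T_\ell\wedge\vartheta_{j-1}}-\Gamma_{T_\ell\wedge\vartheta_j}\big).
\]
Hence there is a $j\ge1$ with $\vartheta_j<T_\ell$ such that, after $\vartheta_j$, $\Gamma$ moves by $\rho_j$ while $A$ increases by at most $2^{-j}$. Also, $D_{T_\ell}>0$ implies that $D>0$ at all earlier times. Adding the case $\vartheta_0\le T_\ell$, we obtain
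\[
\P(T_\ell<\infty,\ D_{T_\ell}>0)\le2c_0D_0\Big(1+\sum_{j\ge1}2^j\cdot6\cdot4^{-j}\rho_j^{-4}\Big),
\]
and the series converges.
\epf

\begin{lemma}\label{finite}
Fix $\eps>0$. The cardinalities of the sets $\{Z^{n,u}_\eps:0\le u\le b\}$ are tight, and
\[
\lim_{\eta\to0}\ \sup_n\ \sup_{0\le u\le u'\le b,\ u'-u\le\eta}\P\big(Z^{n,u}_\eps\ne Z^{n,u'}_\eps\big)=0 .
\]
\end{lemma}
\bpf
We use other lines to force every line to move. For $1\le i\le p(b)/\ell+2$, consider a line $Z$ started at $p^{-1}(i\ell)$. Let $e_i$ be the mean exit time of $p(Z)$ from $((i-3)^+\ell,(i+3)\ell)$. The Green function with respect to $m$ is at most $p\wedge3\ell$, and each point belongs to at most six of these intervals. Thus
\[
\sum_ie_i\le6\int_0^{b'}(p\wedge3\ell)dm .
\]
With probability at least $1/2-1/4$, the exit takes place at the lower end and within time $4e_i$. Call this a success.

Start such lines at the times $4je_i$, $0\le j<\lfloor\eps/4e_i\rfloor$. These trials are independent by Lemma \ref{reg}. Let $\Sigma_\ell$ be the event that there is a success for every $i$. Since $(3/4)^{\lfloor y\rfloor}\le2/y$,
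\[
\P(\Sigma_\ell^c)\le\frac{48}{\eps}\int_0^{b'}(p\wedge3\ell)dm .
\]
By Lemma \ref{approx}, this tends to $0$ with $\ell$, uniformly in $n$.

Suppose that $\Sigma_\ell$ holds and $T_\ell>\eps$. Choose $i$ with $p(u')+\ell\le i\ell<p(u')+2\ell$. The successful line starts above $Y$, so $p(Y)\le(i-3)^+\ell$ at some time in $[0,\eps]$. As $(i-3)\ell<p(u')-\ell$, this forces $Y_\eps=0$. Therefore, on $\Sigma_\ell$, $X_\eps\ne Y_\eps$ implies $T_\ell\le\eps$ and $D_{T_\ell}>0$. By Lemma \ref{coal},
\[
\P\big(\Sigma_\ell,\ Z^u_\eps\ne Z^{u'}_\eps\big)\le C_\ell\,(p(u')-p(u)).
\]
The second assertion follows, because the $p_n$ are equicontinuous on $[0,b]$. For the first, sum this inequality over the cells of a dyadic partition of $[0,b]$, and refine the partition. Since $u\mapsto Z^u_\eps$ is nondecreasing and right continuous, the cardinality has expectation at most $1+C_\ell p(b)$ on $\Sigma_\ell$.
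\epf

\begin{proposition}\label{tight}
The triples in Theorem \ref{thConv} are tight.
\end{proposition}
\bpf
By Lemma \ref{one} ii), for $b$ large the event
\[
\Omega_b=\Big\{\max_{s\le S_x}H_s<b,\ \max_{t\le b}L_{S_x}(t)<b\Big\}
\]
has probability close to $1$. On this event $S_x\le b^2$. Below, $s,s'\le S_x$.

We first treat $L$. Fix $\eta>0$, and consider the lines issued from the points $(j\delta,i\eta)$ of $[0,b]\times[0,b+\eta]$. By Lemma \ref{one} i), with probability $1-O(\delta)$ none of them moves by $\eta$ within time $\delta$. If $i\eta\le L_s(j\delta)<(i+1)\eta$, then $s\le\tau(j\delta,(i+1)\eta)$, and $s>\tau(j\delta,(i-1)\eta)$ when $i\ge1$. So, on $\Omega_b$, every $L_s$ then has oscillation at most $4\eta$ on each interval $[j\delta,(j+1)\delta]$. Since $\int(L_{s'}-L_s)dt=s'-s$, we also get, for $s\le s'$,
\[
0\le L_{s'}(t)-L_s(t)\le8\eta+(s'-s)/\delta .
\]
This proves tightness of the local times.

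Next we show that $H$ cannot cross a level without accumulating local time there. For $0<\eps<t$, let $\mathcal C_\eta(t,\eps)$ be the event that, for some $s,s'$,
\[
H_s<t-\eps,\qquad H_{s'}>t+\eps,\qquad|L_s(t)-L_{s'}(t)|<\eta .
\]
On $\Omega_b\cap\mathcal C_\eta(t,\eps)$, \eqref{flow} shows that $v=L_s(t)$ belongs to the $\mathcal E_t$--measurable set
\[
\mathcal I=\{Z^{(t-\eps,u)}_t:u\le b\}\cap[0,b].
\]
Moreover $\tau(t,(v-\eta)^+)<s'<\tau(t,v+\eta)$; recall here that $\tau(t,0)$ is the hitting time of $t$. Between these two times, $H$ spends a positive time above $t+\eps$. Hence the lines issued from $(t,(v-\eta)^+)$ and $(t,v+\eta)$ have not coalesced at time $t+\eps$. The lines issued from level $t$ are independent of $\mathcal I$, so for every $N$,
\[
\P(\Omega_b\cap\mathcal C_\eta(t,\eps))\le\P(\#\mathcal I>N)+N\sup_{v\le b}\P\big(Z^{(v-\eta)^+}_\eps\ne Z^{v+\eta}_\eps\big).
\]
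By Lemma \ref{finite},
\begin{equation}\label{cross}
\lim_{\eta\to0}\sup_n\P(\Omega_b\cap\mathcal C_\eta(t,\eps))=0 .
\end{equation}

Finally, suppose that $\Omega_b$ holds and $H_{s'}-H_s>3\eps$. Then $H_s<t-\eps$ and $H_{s'}>t+\eps$ for one of the finitely many $t\in\eps\N\cap(\eps,b)$. Outside the corresponding events $\mathcal C_\eta(t,\eps)$, this implies $\|L_{s'}-L_s\|_\infty\ge\eta$. Tightness of $H$ now follows from that of $L$.
\epf

\subsection{Proof of Theorem \ref{thConv}}

Let $Q\subset\R_+$ be a countable set containing $\Q_+$. Consider the triples of the theorem, the lines $Z^{n,q}$ and the times $\tau^n(q)\wedge S^n_x$, for $x\in Q$ and $q\in Q^2$. By Propositions \ref{convZ} and \ref{tight}, any subsequence has a further subsequence along which they converge jointly in law. By Skorokhod's theorem we may assume that they converge a.s. Denote by $\tilde S_x$, $Z^q$ and $\tilde\tau_x(q)$ the limits of $S^n_x$, $Z^{n,q}$ and $\tau^n(q)\wedge S^n_x$.

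The limits of the stopped processes are consistent. They define a continuous pair $(H,L)$ on $[0,\sup_x\tilde S_x)$. The occupation formula passes to the limit, so $L$ is the local time of $H$. Since $L^n$ is monotone in $s$, we also obtain
\[
L_{\tilde S_x}=Z^x,\qquad L_{\tilde\tau_x(q)}=Z^q\wedge Z^x\ \text{ on }[t,\infty).
\]
For $x'>x$ in $Q$, this gives $\tilde S_x\le S_x\le\tilde S_{x'}$, and so $Z^x\le L_{S_x}\le Z^{x'}$. By \eqref{cont}, $L_{S_x}=Z^x$. Integrating, we get $S_x=\tilde S_x$.

Similarly, for $u'>u$ in $Q$,
\[
\tilde\tau_x(t,u)\le\tau(t,u)\wedge S_x\le\tilde\tau_x(t,u').
\]
The first inequality holds because $L_{\tilde\tau_x(t,u)}(t)\le u$. For the second, if $Z^x_t>u$ then $L_{\tilde\tau_x(t,u')}(t)>u$. Otherwise $Z^{n,x}_t<u'$ for large $n$, and $\tilde\tau_x(t,u')=S_x$. Using \eqref{cont} again, we conclude that $R^{q,x}=Z^q\wedge Z^x$.

Thus \eqref{def} holds for points of $Q$. By Lemma \ref{determ}, the law of $H$ depends neither on the subsequence nor on $Q$. The theorem follows, since $Q$ may contain any given finite set.
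\epf

\section{Ray Knight representation with a singular interaction}

\subsection{Ray Knight theorem}

\begin{theorem}\label{RK}
Let $V$ satisfy Hypothesis \textbf{P}.
\begin{itemize}
\item[i)] If \textbf{E} holds, $V$ has an exploration process $H$, which is unique in law. In particular, $H$ is continuous, its local time is jointly continuous, and
\[
\{L_{S_x}(t),\ t\ge0,\ x\ge0\}\stackrel{(d)}{=}\{Z^x_t,\ t\ge0,\ x\ge0\}.
\]
\item[ii)] Conversely, suppose that some continuous process with a jointly continuous local time satisfies, for one $x>0$, that $S_x<\infty$ a.s. and that $L_{S_x}$, up to its first zero, is a diffusion with generator $\mathcal A$. Then \textbf{E} holds.
\item[iii)] If \textbf{E} holds, the convergence in Theorem \ref{thConv} holds for all potentials $V_n\to V$ satisfying \textbf{P} and \textbf{E}, regular or not.
\item[iv)] Under the assumptions of \cite{BP}, $H$ is the solution of \eqref{eqH}.
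\end{itemize}
\end{theorem}
\bpf
Part i) follows from Lemma \ref{approx}, Theorem \ref{thConv} and Lemma \ref{determ}. In ii), $L_{S_x}$ is continuous and vanishes above $\max_{[0,S_x]}H$. So the diffusion reaches $0$ in finite time a.s., which is \textbf{E}.

For iii), choose a regular potential at distance less than $1/n$ from $V_n$, such that the laws of the two triples are also at distance less than $1/n$. This is possible by Theorem \ref{thConv}. Then apply that theorem to the new sequence.

For iv), choose regular $V_n$ equal to $V$ on $(0,n]$. Then $V_n\to V$. By Girsanov's theorem, the solutions of \eqref{eqH} for $V_n$ and for $V$ have the same law until $\max_tL_s(t)$ reaches $n$. This happens before $S_x$ with probability at most $p(x)/p(n)$, which tends to $0$.
\epf

\subsection{The equation satisfied by $H$}

We assume \textbf{P} and \textbf{E}. When $V$ is regular, the generalized occupation formula \cite[Exercise VI.1.15]{RY} gives
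\[
\int_0^sf'(L_r(H_r))dr=\int_0^\infty f(L_s(t))dt .
\]
We give a meaning to the right side by approximation, in the spirit of \cite{FRW}. Note that formally $f=\pm2ze^{\mp V}(e^{\pm V})'$. Let $\phi=(\phi^+,\phi^-)$ be a pair of absolutely continuous functions with compact support in $(0,\infty)$, meant to approximate $e^{\pm V}$. Put
\[
v^\pm=e^{\mp V}\phi^\pm,\qquad f^\pm_\phi=\pm2ze^{\mp V}(\phi^\pm)'.
\]
On $(0,b)$, consider the measures $\nu^+(dz)=p(z)m(dz)$ and $\nu^-(dz)=m((z,b))dp(z)$. Both have mass $\int_0^bp\,dm<\infty$. Let
\[
d_b(\phi)=\sum_\pm\big(\|v^\pm-1\|_{L^1(0,b)}+\|v^\pm-1\|_{L^2(\nu^\pm)}\big).
\]
A \emph{regularization} is a sequence $(\phi_k)$ such that $d_b(\phi_k)\to0$ for every $b$. By dominated convergence, sufficiently fine mollifications of $(e^{\pm V}\wedge k)\ind_{[1/k,k]}$ provide one. For a pair $g=(g^+,g^-)$ vanishing at $0$, write
\[
I_s(g)=\int_0^{H_s}g^-(L_s(t))dt+\int_{H_s}^\infty g^+(L_s(t))dt .
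\]

\begin{theorem}\label{thEq}
On $[0,S)$ there is a Brownian motion $B$ in the filtration of $H$ such that
\begin{equation}\label{eqK}
H_s=B_s+\tfrac12K_s+\tfrac12L_s(0),
\end{equation}
where, for every regularization and every $x$,
\[
\int_0^{S_x}|K_s-I_s(f_{\phi_k})|ds\to0\quad\text{in probability}.
\]
If $f$ is a locally integrable function, bounded near $0$ and with $f(0)=0$, then $K_s=\int_0^\infty f(L_s(t))dt$ for almost every $s$.
\end{theorem}
\bpf
Suppose first that $V$ is regular, so that $K_s=I_s(f,f)$. By Lemma \ref{reg}, the mean occupation measures of $Z^q$ and $\hat Z^q$ on $(0,b)$, before they hit $b$, are at most $\nu^+$ and $\nu^-$ respectively. Indeed, their generators are $\frac d{dm}\frac d{dp}$ and $\frac d{dp}\frac d{dm}$. The generalized occupation formula gives, for $\Psi\ge0$,
\[
\int_0^{S_x}\Psi(s)ds=\int_{\R_+^2}\Psi(\tau(q))\ind_{\{\tau(q)\le S_x\}}dq .
\]
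On $\Omega_b\cap\{\tau(q)\le S_x\}$, we have $q\in[0,b]^2$, and $Z^q$ and $\hat Z^q$ stay below $b$. Hence
\begin{equation}\label{occ}
\E\Big(\ind_{\Omega_b}\int_0^{S_x}I_s(|g|)ds\Big)\le b^2\sum_\pm\|g^\pm\|_{L^1(\nu^\pm)} .
\end{equation}
Let $M$ and $\hat M$ be the martingale parts of $Z^q$ and $\hat Z^q$. It\^o's formula for primitives of $v^\pm-1$ yields
\begin{align*}
\int_t^\infty(f^+_\phi-f)(Z^q_r)dr&=-\int_0^u(v^+-1)dz-\int_t^\infty(v^+-1)(Z^q_r)dM_r,\\
\int_0^t(f^-_\phi-f)(\hat Z^q_r)dr&=-\int_u^{\hat Z^q_t}(v^--1)dz+\int_0^t(v^--1)(\hat Z^q_r)\big(2dr+d\hat M_r\big).
\end{align*}
The left sides add up to $I_{\tau(q)}(f_\phi)-K_{\tau(q)}$. Stop the processes at $b$, apply It\^o's isometry and integrate in $q$. Together with \eqref{occ}, this gives, for $g^\pm\in C_c(0,\infty)$,
\begin{equation}\label{est}
\E\Big(\ind_{\Omega_b}\int_0^{S_x}|K_s-I_s(g)|ds\Big)\le Cd_b(\phi)+b^2\sum_\pm\|f^\pm_\phi-g^\pm\|_{L^1(\nu^\pm)} .
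\end{equation}
The constant $C$ depends only on $b$ and on an upper bound for $\int_0^bp\,dm$.

Now let $V_n\to V$ with $V_n$ regular. Add the Brownian motions $B^n$ to the converging family of section 2.3. Their limit $B$ is a Brownian motion whose increments after time $s$ are independent of the past of $(H,B)$. Define $K$ by \eqref{eqK}.

Keep $\phi$ and the continuous pair $g$ fixed. The right sides of \eqref{occ} and \eqref{est} converge to the same expressions for $V$. This follows from Lemma \ref{approx}: once the squares are expanded and the densities of $\nu^\pm$ are multiplied in, only the first powers of $e^{\pm V_n}$ occur. The event $\Omega_b$ is open, so by Fatou's lemma both inequalities hold for $V$. Inequality \eqref{occ} compares measures, and therefore extends to Borel $g$. Letting $g^\pm\to f_\phi^\pm$ in $L^1(\nu^\pm)$, we obtain
\[
\E\Big(\ind_{\Omega_b}\int_0^{S_x}|K_s-I_s(f_\phi)|ds\Big)\le Cd_b(\phi).
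\]
This proves the convergence. It also shows that the continuous process $K$ is adapted to $H$, and hence so is $B$.

For the last assertion, let $\chi$ be smooth and nondecreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put $\chi_k(z)=\chi(kz)-\chi(z/k)$. Then $\phi_k^\pm=\chi_ke^{\pm V}$ is a regularization, and $f^\pm_{\phi_k}=\chi_kf\pm2z\chi_k'$. The functions $z\chi_k'$ are uniformly bounded and tend to $0$ pointwise. By \eqref{occ}, $f(L_s(\cdot))$ is integrable for almost every $s$. Dominated convergence concludes the proof.
\epf

\begin{remark}
The law of $H$ is characterized by \eqref{def}, and also as the limit in Theorem \ref{thConv}. We do not claim that \eqref{eqK} alone determines it, nor that $H$ is adapted to $B$.
\end{remark}

\subsection{Case of a white noise interaction}

Let $V=V_0+\gamma w$, where $\gamma\ge0$, $w$ is a standard Brownian path, and $V_0$ is locally H\"older continuous on $\R_+$ with an exponent larger than $1/2$. Hypothesis \textbf{E} reduces to $p(\infty)=\infty$, which holds for almost every $w$ when $V_0=0$.

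Let $U_k$ be the total number of upcrossings of the intervals $[j/k,(j+1)/k]$, $j\ge0$, by $H$ on $[0,S_x]$. Then $2U_k/k^2$ is the sum of the squared increments of $H$ between its successive visits to distinct points of $\N/k$. For a continuous semimartingale, such sums converge to the bracket.

\begin{theorem}\label{thQV}
For almost every $w$ such that $p(\infty)=\infty$, and for every $x$,
\[
\frac{2U_k}{k^2}\longrightarrow\int_0^{S_x}\frac{ds}{1+\gamma^2L_s(H_s)}\quad\text{in probability as }k\to\infty.
\]
\end{theorem}

Thus every H\"older exponent of $V$ above $1/2$ guarantees that $H$ has Brownian quadratic variation, and no exponent below $1/2$ does.

Put $c(u)=1+\gamma^2u$ and $\pi(u,u',r)=\P(Z^u_r\ne Z^{u'}_r)$. We use the notation of section 2.2. Since $V$ is locally bounded on $\R_+$, \eqref{crochet} shows that Lemma \ref{mart} ii) applies with $A_r=r\wedge T_1$. Together with Lemma \ref{coal}, this gives
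\begin{equation}\label{crude}
\pi(u,u',r)\le C(u'-u)/r\qquad(0\le u\le u'\le b,\ 0<r\le1).
\end{equation}
We first sharpen this bound.

\begin{lemma}\label{sharp}
For almost every $w$ as above, the following hold for all $r>0$ and $0<a<b$.
\begin{itemize}
\item[i)] For $y>0$, $\pi(u,u+y/k,r/k)\to1-e^{-y/(2c(u)r)}$, uniformly in $u\in[a,b]$.
\item[ii)] For $\eps>0$ there is $\delta>0$ such that, for large $k$, $u\in[a,b]$ and $0<h<\delta/k$,
\[
\pi(u,u+h,r/k)\le(1+\eps)\frac{kh}{2c(u)r}.
\]
\end{itemize}
\end{lemma}
\bpf
For rational $0\le y_1<y_2$, let $F_k(z)$ be either the maximum or the minimum of $k(w(z+y/k)-w(z))^2$ over $y\in[y_1,y_2]$. The process $F_k$ is stationary, its range of dependence is $y_2/k$, and its moments are finite and do not depend on $k$. Let $\mu$ be its mean. By Rosenthal's inequality, the average of $F_k-\mu$ over an interval of length $k^{-3/4}$ is $O(k^{-1/8})$ in every $L^j$. By the Borel--Cantelli lemma, a.s. these averages tend to $0$, uniformly over the intervals $[ik^{-3/4},(i+1)k^{-3/4}]$ contained in any bounded set. We fix a path $w$ with this property for all $y_1,y_2$.

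i) Let $u_k\to u>0$, $X=Z^{u_k}$ and $Y=Z^{u_k+y/k}$. We claim that, for every $r$,
\begin{equation}\label{aver}
\int_0^rF_k(X_{v/k})dv\to\mu r\quad\text{in probability}.
\end{equation}
Define $\psi_k$ by $\psi_k(u_k)=0$ and $\psi_k'(z)=e^{-V(z)}\int_{u_k}^z(F_k-\mu)dm$, so that $\mathcal A\psi_k=F_k-\mu$. The density of $m$ is continuous and $F_k\ge0$. Hence, on the window $|z-u_k|\le Nk^{-1/2}$, we have $\psi_k'=o(k^{-1/2})$ and $\psi_k=o(1/k)$. If $N$ is large, $X$ stays in this window up to time $r/k$ with probability close to $1$, by Doob's inequality for $p(X)$. It\^o's formula for $\psi_k(X)$ now gives \eqref{aver}.

Put $\Delta^k_r=k(Y-X)_{r/k}$ and $D^k_r=ke^{V(u)}D_{r/k}$. The nonnegative local martingale $D^k$ starts at $y+o(1)$, so its supremum is tight. We may therefore stop when $\Delta^k$ reaches a large integer or $X$ leaves the window. Up to that time $D^k=(1+o(1))\Delta^k$. By \eqref{crochet} and the regularity of $V_0$,
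\[
\frac{d\langle D^k\rangle_r}{dr}=(4+o(1))\Big[\Delta^k_r+\gamma^2u\,k\big(w(Y_{r/k})-w(X_{r/k})\big)^2\Big]+o(1).
\]
While $\Delta^k\in[y_1,y_2]$, the quantity $k(w(Y)-w(X))^2$ lies between the two functions $F_k(X)$. Taking $y_1=0$, we see from \eqref{aver} that the brackets are tight in $C(\R_+)$, and hence so are the $D^k$. Both means $\mu$ are close to $y_1$ when $y_2-y_1$ is small. By subdividing time, we find that any limit $\Delta$ is a nonnegative local martingale with $\Delta_0=y$ and $d\langle\Delta\rangle=4c(u)\Delta\,dr$. It is a Feller diffusion, and
\[
\P(\Delta_r>0)=1-e^{-y/(2c(u)r)}.
\]
This gives the lower bound in i). By \eqref{crude} and the Markov property,
\[
\P(\Delta^k_r>0)\le\P(\Delta^k_{r-\eta}\ge\delta)+C\delta/\eta+o(1).
\]
Let $k\to\infty$, then $\delta\to0$, then $\eta\to0$. This gives the upper bound.

ii) Let $X=Z^u$, $Y=Z^{u+h}$, and let $\theta$ be the time at which $Y-X$ reaches $\delta/k$. Take $0<\eta<r$. We split the event $\{X_{r/k}\ne Y_{r/k}\}$ into three parts.

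The part where $T_\ell\le\eta/k$ has probability at most $C'_\ell h$, by Lemma \ref{coal}. The part where $T_\ell\wedge\theta>\eta/k$ has probability at most $Ckh\delta/\eta^2$, by \eqref{crude} applied on the two halves of $[0,\eta/k]$.

On the remaining part, $\theta\le\eta/k<T_\ell$. If $\ell$ is small and $k$ is large, $V$ and $c$ are almost constant on the set visited before $\theta\wedge T_\ell$. So, for a given $\eps'>0$, the maximal inequality for $D$ gives $\P(\theta<T_\ell)\le(1+\eps')kh/\delta$. By i), the lines then stay apart for a further time $(r-\eta)/k$ with conditional probability at most $(1+\eps')\delta/(2c(u)(r-\eta))$.

It remains to choose $\eps'$, $\eta$ and $\ell$ small, then $\delta$ small, and then $k$ large.
\epf

\noindent{\sc Proof of Theorem \ref{thQV}: }
Fix $0\le\eta<1/2$, and put $r=1-2\eta$ and $t_j=(j+\eta)/k$. Given rationals $0=u_0<u_1<\cdots$, count the indices $i$ such that $R^{(t_j,u_i),x}$ and $R^{(t_j,u_{i+1}),x}$ differ at time $t_j+r/k$. Let $N^y_j$ be this number for $u_i=iy/k$, with $y$ rational. Let $N_j$ be its supremum over all rational partitions, which is an increasing limit under refinement.

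By \eqref{def}, given the past of the lines at time $t_j$ and $L_{S_x}(t_j)=z$, these curves form a system started from the values $u_i\wedge z$. So the conditional means $n^y(z)$ of $N^y_j$ and $n(z)$ of $N_j$ are given by sums of values of $\pi$ and by their limit. Let $\Phi(z)=\int_0^zdu/c(u)$. We apply Lemma \ref{sharp}, and \eqref{crude} near $u=0$. Uniformly in $z\le b$, as $k\to\infty$,
\[
\frac{n^y(z)}k\to\int_0^z\frac{1-e^{-y/(2c(u)r)}}{y}du,\qquad\frac{n(z)}k\le\frac{\Phi(z)}{2r}+o(1).
\]
The first limit tends to $\Phi(z)/2r$ as $y\to0$.

Consider sums over the $j\le bk$ such that $L_{S_x}(t_j)\le b$. The sum of the terms $k^{-2}(N_j-N^y_j)\ge0$ has a small mean when $y$ is small and $k$ is large. For fixed $y$, the terms $k^{-2}(N^y_j-n^y(L_{S_x}(t_j)))$ are martingale differences of size $O(1/k)$, so their sum tends to $0$ in $L^2$. Since $\P(\Omega_b)\to1$ as $b\to\infty$, we obtain, in probability,
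\begin{equation}\label{lln}
\frac2{k^2}\sum_jN_j\to\frac1r\int_0^\infty\Phi(L_{S_x}(t))dt=\frac1r\int_0^{S_x}\frac{ds}{c(L_s(H_s))}.
\end{equation}

If $\eta=0$, each index counted in $N_j$ produces its own upcrossing of $[j/k,(j+1)/k]$. So $\sum_jN_j\le U_k$.

Now let $\eta>0$. The events in \eqref{cross} are open, so that estimate passes to the limit process. Hence, for fixed $t>0$, a.s. $L_s(t)\ne L_{s'}(t)$ whenever $s,s'\le S_x$ and $H_s<t<H_{s'}$. The values of $L(t_j)$ at the ends of the successive upcrossings of $[j/k,(j+1)/k]$ are therefore positive and strictly increasing. Separate them by rationals $u_i$. In each upcrossing, $H$ spends a positive time above $t_j+r/k$, so the two adjacent curves have not coalesced at time $t_j+r/k$. Thus $U_k\le\sum_jN_j$. Letting $\eta\to0$ in \eqref{lln} completes the proof.
\epf

\end{document}
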